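\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\newcommand{\iltl}{{\sf ITL^e}}
\newcommand{\lang}{{\sf L}}
\newcommand{\Var}{{\mathbb P}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\N}{{\mathfrak N}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}
\newcommand{\tnext}{{\bigcirc}}
\newcommand{\diam}{\Diamond}
\newcommand{\ubox}{\Box}
\newcommand{\Until}{\mathbin{\sf U}}
\newcommand{\R}{\mathbin{\sf R}}

\begin{document}

\title{A Short Proof of the Finite Model Property\\ for Intuitionistic Linear Temporal Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit $\iltl$, the intuitionistic logic of `next', `until' and `release' over posets with a monotone successor function. Balbiani, Boudou, Di\'eguez and Fern\'andez-Duque showed that it has the effective finite model property and is therefore decidable. We give a short, self-contained proof of their theorem. Any model can be replaced by a forest of bounded height, and such a forest has a finite quotient with a monotone section through every world. Each section induces a monotone successor function on the quotient, and a finite model results from using suitably chosen sections in cyclic order.
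\end{abstract}

\section{Introduction}

Temporal extensions of intuitionistic logic arise in type systems for staged computation~\cite{Davies}, in topological dynamics~\cite{FD} and in answer set programming~\cite{ASP}. Their simplest models are {\em dynamic posets,} in which a partial order $\peq$ interprets implication and a monotone function $S$ interprets the tenses. The logic of these structures is called $\iltl$. Finite models for it are hard to obtain by filtration: when worlds are identified, $S$ ceases to be a function, and choosing one successor for each class may destroy monotonicity or postpone an eventuality forever.

These obstacles have been approached in several ways.
\begin{itemize}\itemsep0pt
\item Boudou, Di\'eguez and Fern\'andez-Duque~\cite{BDF} proved the effective finite model property for the language with `next', `eventually' and `henceforth'. Together with Balbiani~\cite{BBDF}, they extended it to `until' and `release'.
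\item Fern\'andez-Duque~\cite{FD} decided a topological logic without `henceforth' using finite {\em quasimodels,} whose successor relation need not be a function and which are unwound into infinite models. Aguilera et al.~\cite{ADFM} obtained finite quasimodels for G\"odel temporal logic as bisimulation quotients.
\item Fern\'andez-Duque, McLean and Zenger~\cite{FMZ} showed that decidability survives the addition of co-implication. Zenger's thesis~\cite{Zenger} treats the finite model property for this extension by a combinatorial analysis of labelled models and quasimodels.
\end{itemize}

Our aim is a simpler proof of the main result of~\cite{BBDF} (Theorem~5 and Corollary~1 of the arXiv version): a satisfiable or falsifiable formula of the full language is satisfied or falsified, respectively, in a model of computably bounded size. The original argument unfolds a model into an infinite sequence of trees, one for each instant. It develops normal forms for these trees, both with and without a distinguished point, and then shortens the sequence by four kinds of transformation, applied in three phases, until it can be closed into a loop.

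We work instead with the whole model at once. Chains of worlds along which the true subformulas strictly increase form a model in their own right, and this model is a forest of bounded height. It projects onto a finite forest by a map $\rho$. The main observation is that {\em every} world lies in the image of some monotone section $\iota$ of $\rho$. Thus any single step of $S$ can be imitated by a monotone function $\rho S\iota$ defined on the entire finite forest. We may then fulfil eventualities one at a time, without having to look after monotonicity again.

Several ingredients are borrowed. Chains of increasing labels and the recursive coding of labelled trees are used in~\cite{BDF,BBDF}, as is the composition of $S$ with maps to and from a smaller tree. Our quotient plays the part of the finite quasimodels of~\cite{FD,ADFM}. We express the fulfilment of eventualities by the usual acceptance condition of automata for classical $\sf LTL$~\cite{VW}, and meet it on a loop as Sistla and Clarke do~\cite{SC}. The loop is assembled in the same way as a reset word for an automaton with a zero state~\cite{Rystsov}. What we add is the successor function on chains and the use of sections through arbitrary worlds, which together replace stratification, normal forms and the shortening procedure. No result from these papers is assumed.

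\subsection*{Layout}
Section~\ref{SecSyn} recalls the logic and proves a truth lemma. Section~\ref{SecForest} turns an arbitrary model into a forest, and Section~\ref{SecComb} constructs the finite quotient and its sections. The finite model is built in Section~\ref{SecFMP}, and Section~\ref{SecConc} closes with two questions.

\section{Syntax and semantics}\label{SecSyn}

Given a countable set $\Var$ of variables, the formulas of $\lang$ are generated by
\[
\varphi,\psi ::= p \mid \bot \mid \varphi\wedge\psi \mid \varphi\vee\psi \mid \varphi\to\psi \mid \tnext\varphi \mid \diam\varphi \mid \ubox\varphi \mid \varphi\Until\psi \mid \varphi\R\psi ,
\]
with $p\in\Var$. The {\em length} $|\varphi|$ counts the occurrences of unary and binary connectives in $\varphi$.

\subsection{Dynamic posets}

A {\em dynamic poset} $(W,{\peq},S)$ is a non-empty poset with a function $S\colon W\to W$ that is monotone: $w\peq v$ implies $S(w)\peq S(v)$. A {\em model} $\M=(W,{\peq},S,V)$ also has a valuation $V\colon W\to 2^{\Var}$, monotone with respect to inclusion. A variable $p$ is true at $w$ if $p\in V(w)$, the clauses for $\bot,\wedge,\vee$ are classical, and
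\begin{enumerate}[itemsep=0pt]
\item $w\models\psi\to\chi$ iff every $v\seq w$ satisfying $\psi$ satisfies $\chi$;
\item $w\models\tnext\psi$ iff $S(w)\models\psi$;
\item $w\models\diam\psi$ iff $S^k(w)\models\psi$ for some $k\geq0$;
\item $w\models\ubox\psi$ iff $S^k(w)\models\psi$ for every $k\geq0$;
\item $w\models\psi\Until\chi$ iff, for some $k\geq 0$, $S^k(w)\models\chi$ and $S^i(w)\models\psi$ for all $i<k$;
\item $w\not\models\psi\R\chi$ iff, for some $k\geq 0$, $S^k(w)\not\models\chi$ and $S^i(w)\not\models\psi$ for all $i<k$.
\end{enumerate}
The last clause is written negatively to display its symmetry with the previous one. Since each $S^k$ is monotone, an induction on formulas shows that whatever is true at $w$ is true at every $v\seq w$. A formula is {\em satisfiable} ({\em falsifiable}) if it is true (false) at some world of some model. It is {\em valid} if it is not falsifiable, and $\iltl$ is the set of valid formulas.

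\subsection{Types}

The formulas $\diam\psi$ and $\ubox\psi$ are equivalent to $(\bot\to\bot)\Until\psi$ and $\bot\R\psi$, so we set these two connectives aside until Theorem~\ref{ThmFMP}. Fix $s\geq 1$ and a set $\Sigma$ of at most $s$ formulas without $\diam$ or $\ubox$, closed under subformulas. The {\em type} of a world $w$ of $\M$ is
\[\Sigma_\M(w)=\{\theta\in\Sigma\mid \M,w\models\theta\},\]
and $\M$ {\em realises} the types of its worlds. We drop the subscript when the model is understood.

\begin{definition}
A set $\Phi\subseteq\Sigma$ {\em settles} a formula $\theta\in\Sigma$ unless either
\begin{enumerate}[itemsep=0pt]
\item $\theta=\psi\Until\chi$, with $\theta\in\Phi$ and $\chi\notin\Phi$, or
\item $\theta=\psi\R\chi$, with $\theta\notin\Phi$ and $\chi\in\Phi$.
\end{enumerate}
\end{definition}

If $\psi\Until\chi$ is true then $\chi$ is eventually true, and if $\psi\R\chi$ is false then $\chi$ is eventually false. Hence for every world $w$ of a model and every $\theta\in\Sigma$,
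\begin{equation}\label{EqSettle}
\Sigma(S^k(w))\text{ settles $\theta$ for some $k\geq 0$.}
\end{equation}
Both of our model constructions will be verified with the following truth lemma, which is of a standard kind.

\begin{lemma}\label{LemTruth}
Let $\M=(W,{\peq},S,V)$ be a model, $(X,{\leq},T)$ a dynamic poset and $h\colon X\to W$ a function. Put $\lambda(x)=\Sigma_\M(h(x))$, and suppose that for all $x\in X$,
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item\label{CondUp} $\{\lambda(y)\mid y\geq x\}=\{\Sigma_\M(v)\mid v\seq h(x)\}$,
\item\label{CondNext} $\lambda(T(x))=\Sigma_\M(S(h(x)))$, and
\item\label{CondSettle} each $\theta\in\Sigma$ is settled by $\lambda(T^k(x))$ for some $k\geq0$.
\end{enumerate}
Then the valuation $x\mapsto\lambda(x)\cap\Var$ makes $(X,{\leq},T)$ into a model $\N$ with $\Sigma_\N(x)=\lambda(x)$ for all $x$.
\end{lemma}

\begin{proof}
By \ref{CondUp} and the monotonicity of truth in $\M$, $x\leq y$ implies $\lambda(x)\subseteq\lambda(y)$, so $\N$ is a model. We show by induction on $\theta\in\Sigma$ that, for all $x$, $\N,x\models\theta$ iff $\theta\in\lambda(x)$. Variables, $\bot$, $\wedge$ and $\vee$ are immediate. An implication $\psi\to\chi$ belongs to $\lambda(x)$ iff every type on the right of \ref{CondUp} that contains $\psi$ also contains $\chi$. By \ref{CondUp} and the induction hypothesis, this says that $\N,x\models\psi\to\chi$. By \ref{CondNext}, $\tnext\psi\in\lambda(x)$ iff $\psi\in\lambda(T(x))$, which gives the case of $\tnext$.

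Let $\theta=\psi\Until\chi$ and write $\Phi_i=\lambda(T^i(x))$. The semantics of $\Until$ at $h(T^i(x))$, together with \ref{CondNext}, gives
\begin{equation}\label{EqUnfold}
\theta\in\Phi_i\iff \chi\in\Phi_i\ \text{ or }\ (\psi\in\Phi_i\text{ and }\theta\in\Phi_{i+1}).
\end{equation}
If $\N,x\models\theta$, the induction hypothesis yields $k$ with $\chi\in\Phi_k$ and $\psi\in\Phi_i$ for all $i<k$. Applying \eqref{EqUnfold} for $i=k,\ldots,0$, we get $\theta\in\Phi_0$. Conversely, let $\theta\in\Phi_0$, and by \ref{CondSettle} take the least $k$ such that $\Phi_k$ settles $\theta$. For $i<k$ we have $\theta\in\Phi_i$ and $\chi\notin\Phi_i$, so \eqref{EqUnfold} gives $\psi\in\Phi_i$ and $\theta\in\Phi_{i+1}$. Thus $\Phi_k$ contains $\theta$ and settles it, whence $\chi\in\Phi_k$. By the induction hypothesis, $\N,x\models\theta$.

For $\theta=\psi\R\chi$, repeat the last paragraph with $\in$ and $\notin$ exchanged and with $\not\models$ in place of $\models$.
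\end{proof}

\section{The forest model property}\label{SecForest}

Our first step is to bound the height of the order.

\begin{definition}
A {\em forest model} is a model in which, for every world $w$, the set $\{v\mid v\peq w\}$ is a chain $w_0\prec\dots\prec w_k=w$ with $k\leq s$. This chain is the {\em branch} of $w$, and $k$ is the {\em height} of $w$. If $k>0$, then $w$ is a {\em child} of $w_{k-1}$.
\end{definition}

For finite sequences $x$ and $y$, we write $x\leq y$ if $x$ is a prefix of $y$.

\begin{lemma}\label{LemForest}
For every model there is a forest model realising the same types.
\end{lemma}

\begin{proof}
Given $\M=(W,{\peq},S,V)$, let $X$ consist of the non-empty sequences $x=(w_0,\ldots,w_k)$ such that
\[w_0\peq\dots\peq w_k\quad\text{and}\quad\Sigma(w_0)\subsetneq\dots\subsetneq\Sigma(w_k).\]
Necessarily $k\leq s$, so the branches of $(X,{\leq})$ are as required. Put $h(x)=w_k$. To define $T(x)$, form the sequence
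\[S(w_0)\peq\dots\peq S(w_k)\]
and keep only the first entry of each type that occurs in it. The result belongs to $X$. Whether an entry is kept does not depend on later entries, so $T$ is monotone.

We check the conditions of Lemma~\ref{LemTruth}. If $y\geq x$ then $h(y)\seq h(x)$. Conversely, if $v\seq w_k$, then either $v$ has the same type as $w_k$, or $(w_0,\ldots,w_k,v)\in X$. This proves \ref{CondUp}. The last entry of $T(x)$ has the type of $S(w_k)$, which is \ref{CondNext}. Since $T$ never lengthens a sequence, there is $m$ such that $T^m(x),T^{m+1}(x),\ldots$ all have the same length. From then on every entry is kept, so
\[h(T^{m+j}(x))=S^j(h(T^m(x)))\quad\text{for all }j\geq0,\]
and \ref{CondSettle} follows from \eqref{EqSettle}. We obtain a forest model in which $x$ has the type of $h(x)$, and $h$ is onto because $X$ contains all sequences of length one.
\end{proof}

\section{Combinatorics of forest models}\label{SecComb}

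Fix a forest model $\M=(W,{\peq},S,V)$. We now form a finite quotient of its order. The function $S$ plays no role in this section.

\begin{definition}
The {\em code} of a world $w$ is defined by downward recursion on its height:
\[c(w)=\big(\Sigma(w),\{c(v)\mid v\text{ is a child of }w\}\big).\]
If $w$ has branch $w_0\prec\dots\prec w_k$, put $\rho(w)=(c(w_0),\ldots,c(w_k))$. Let $Q=\rho(W)$, with the prefix order. A {\em section} is a monotone map $\iota\colon Q\to W$ such that $\rho\iota$ is the identity on $Q$.
\end{definition}

The map $\rho$ is monotone, and the non-empty prefixes of $\rho(w)$ are $\rho(w_0),\ldots,\rho(w_k)$, which all belong to $Q$. For $q\in Q$, let $\tau(q)$ be the first component of the last entry of $q$, so that
\begin{equation}\label{EqType}
\tau(\rho(w))=\Sigma(w).
\end{equation}

To see that $Q$ is finite, put $e_0=0$ and $e_{j+1}=2^{s+e_j}$. There are no worlds of height $s+1$, and a code consists of a type and a set of codes from the next height. By induction on $j\leq s+1$, the worlds of height $s+1-j$ therefore have at most $e_j$ codes between them. Each of the $s+1$ possible entries of an element of $Q$ is thus either absent or takes one of at most $e_{s+1}$ values, so
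\begin{equation}\label{EqSize}
|Q|\leq b(s):=(e_{s+1}+1)^{s+1}.
\end{equation}

\begin{lemma}\label{LemSection}
Let $w\in W$.
\begin{enumerate}[itemsep=0pt]
\item\label{ItLift} If $\rho(w)\leq q\in Q$, then $q=\rho(v)$ for some $v\seq w$.
\item\label{ItSection} There is a section $\iota$ with $\iota(\rho(w))=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first item it suffices, by iteration, to consider $q$ one entry longer than $\rho(w)$. Then $q=\rho(v')$, where $v'$ is a child of some $w'$ with $\rho(w')=\rho(w)$. In particular $c(w')=c(w)$, so $w$ has a child $v$ with $c(v)=c(v')$, and $\rho(v)=q$.

For the second, put $\iota(\rho(u))=u$ for each $u\peq w$. This defines $\iota$ monotonically on the non-empty prefixes of $\rho(w)$. For the remaining $q\in Q$, choose $\iota(q)\in\rho^{-1}(q)$ by recursion on the length of $q$. If $q$ has one entry, any choice will do. Otherwise let $q'$ be $q$ without its last entry, and use the first item to choose $\iota(q)\seq\iota(q')$. Then $\iota$ respects every extension by one entry, so it is monotone.
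\end{proof}

\section{The Finite Model Property}\label{SecFMP}

We keep the forest model $\M$ and its quotient $Q$, and bring back the successor function.

\begin{definition}
A {\em move} is a function $\rho S\iota\colon Q\to Q$, where $\iota$ is a section.
\end{definition}

Moves are monotone, being composites of monotone maps. By Lemma~\ref{LemSection}.\ref{ItSection}, for each $w\in W$ some move sends $\rho(w)$ to $\rho(S(w))$. Iterating a single move might leave a formula unsettled forever, so we use a list of moves.

\begin{lemma}\label{LemMoves}
There are moves $f_0,\ldots,f_{n-1}$, with $1\leq n\leq s|Q|^2$, such that for all $q\in Q$ and $\theta\in\Sigma$ there is $k\in[0,n]$ for which $\tau(f_{k-1}\cdots f_0(q))$ settles $\theta$.
\end{lemma}

\begin{proof}
We first claim that, given $r\in Q$ and $\theta\in\Sigma$, some list of fewer than $|Q|$ moves takes $r$ to a point $r'$ such that $\tau(r')$ settles $\theta$. Write $r=\rho(w)$. Successive moves take $r$ to $\rho(S(w)),\rho(S^2(w)),\ldots$, and by \eqref{EqSettle} and \eqref{EqType} a suitable $r'$ is reached after finitely many steps. A shortest list taking $r$ to $r'$ visits no point twice, which proves the claim.

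Now start with a list consisting of any one move, and go through the pairs $(q,\theta)\in Q\times\Sigma$. For each pair, let $r$ be the point to which the current list takes $q$, and append the moves that the claim provides for $r$ and $\theta$. The resulting list meets the requirement for $(q,\theta)$, and so does every extension of it. The final list has length at most $1+s|Q|(|Q|-1)\leq s|Q|^2$.
\end{proof}

It remains to repeat this list cyclically.

\begin{proposition}\label{PropFinite}
For every model there is a model with at most $s\,b(s)^3$ worlds realising the same types.
\end{proposition}

\begin{proof}
By Lemma~\ref{LemForest} we may start from a forest model $\M$. Let $f_i=\rho S\iota_i$, for $0\leq i<n$, be the moves of Lemma~\ref{LemMoves}. Let $X=Q\times\{0,\ldots,n-1\}$, with $(q,i)\leq(r,j)$ iff $q\leq r$ and $i=j$, and define
\[T(q,i)=\big(f_i(q),\,(i+1)\bmod n\big),\qquad h(q,i)=\iota_i(q).\]
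Since moves are monotone, $(X,{\leq},T)$ is a dynamic poset, and $|X|\leq s\,b(s)^3$ by \eqref{EqSize}.

We apply Lemma~\ref{LemTruth}, noting that $\lambda(q,i)=\Sigma(\iota_i(q))=\tau(q)$ by \eqref{EqType}. By Lemma~\ref{LemSection}.\ref{ItLift}, the monotone map $\rho$ sends $\{v\mid v\seq\iota_i(q)\}$ onto $\{r\mid r\geq q\}$, so \ref{CondUp} follows from \eqref{EqType}. Condition \ref{CondNext} holds because
\[\lambda(T(q,i))=\tau(\rho S\iota_i(q))=\Sigma(S(h(q,i))).\]
Every $T$-orbit reaches $Q\times\{0\}$ and then follows the moves $f_0,\ldots,f_{n-1}$, so Lemma~\ref{LemMoves} gives \ref{CondSettle}. The resulting model realises exactly the types $\tau(q)$ with $q\in Q$, and these are the types realised by $\M$.
\end{proof}

\begin{theorem}\label{ThmFMP}
There is a computable function $B$ such that every satisfiable (resp.\ falsifiable) $\varphi\in\lang$ is satisfied (resp.\ falsified) in a model with at most $B(|\varphi|)$ worlds.
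\end{theorem}

\begin{proof}
The formula $\varphi$ has at most $2|\varphi|+1$ subformulas. Eliminating $\diam$ and $\ubox$ gives an equivalent formula $\varphi'$, whose subformulas are the translations of these, together with at most $\bot$ and $\bot\to\bot$. Let $\Sigma$ be the set of subformulas of $\varphi'$, and let $s=2|\varphi|+3$. Whether a model satisfies or falsifies $\varphi$ depends only on the types it realises. Hence by Proposition~\ref{PropFinite} we may take $B(m)=(2m+3)\,b(2m+3)^3$.
\end{proof}

\begin{corollary}
Both satisfiability and validity are decidable for $\iltl$.
\end{corollary}

\begin{proof}
Up to isomorphism there are finitely many models with at most $B(|\varphi|)$ worlds whose valuations mention only the variables of $\varphi$, and they can be listed effectively. Truth in each of them is computable, since the temporal clauses need only be checked for $k<|W|$.
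\end{proof}

\section{Conclusions}\label{SecConc}

We have obtained the effective finite model property of $\iltl$ from two explicit constructions: a forest of chains, and a cycle of copies of its finite quotient. The cycle has length polynomial in $s$ and $|Q|$. Our bound is nevertheless non-elementary, like that of~\cite{BBDF}, because counting codes costs one exponential for each level of the forest. The argument therefore does not answer the following question from~\cite{BDF,BBDF}.

\begin{question}
Can $\iltl$ be decided in elementary time?
\end{question}

Lemma~\ref{LemTruth} compares only the types that lie above a world, and passing to a forest may change those that lie below it. For this reason our proof does not cover the language with co-implication studied in~\cite{FMZ,Zenger}.

\begin{question}
Is there a similar argument by sections for bi-intuitionistic linear temporal logic?
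\end{question}

\end{document}
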